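# Every frequency is a second-harmonic transmission eigenvalue of infinite multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Blanco, Cakoni, Hovsepyan and Vogelius proved, with computer assistance, that all sufficiently low frequencies are generalized transmission eigenvalues of a one-dimensional second-harmonic generating medium. We prove that every positive frequency is such an eigenvalue, with infinitely many inequivalent eigenfunctions. The permittivities at the two harmonics may be arbitrary real numbers. We also obtain infinitely many continua of solutions over any bounded frequency range and find their asymptotic shape. The proof uses no computation.

## 1. Introduction

Let $q_1,q_2\in\mathbb R$ and $\chi_1,\chi_2>0$. A frequency $\omega>0$ is a *generalized transmission eigenvalue* if the problem

$$
\begin{gathered}
E_1''+\omega^2q_1E_1=-\omega^2\chi_1E_2\overline{E_1},\qquad
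E_2''+4\omega^2q_2E_2=-\omega^2\chi_2E_1^2\quad\text{in }(0,1),\\
E_2=E_2'=0\quad\text{at }0\text{ and }1
\end{gathered}\tag{1}
$$

has a nontrivial solution. Such a solution corresponds to an incident wave whose second harmonic vanishes outside the medium.

Put $u_1=\omega^2\sqrt{\chi_1\chi_2}\,E_1$, $u_2=\omega^2\chi_1E_2$, $a=\omega^2q_1$ and $b=4\omega^2q_2$. Then (1) becomes

$$
u_1''+au_1=-u_2\overline{u_1},\qquad u_2''+bu_2=-u_1^2,\qquad u_2=u_2'=0\ \text{ at }0\text{ and }1. \tag{2}
$$

Two solutions are *equivalent* if they differ by a gauge rotation $(u_1,u_2)\mapsto(e^{i\theta}u_1,e^{2i\theta}u_2)$. A solution is *symmetric* if $u_j(1-x)=\overline{u_j(x)}$ for $j=1,2$.

### Previous results

Take $q_1=q_2=q>0$. Cakoni, Hovsepyan, Lassas and Vogelius [2] introduced the problem. They showed that for small $\omega$ any eigenfunction satisfies $\|(E_1,E_2)\|_{H^2\times L^2}\ge c\,\omega^{-2}$, and conjectured that small eigenvalues exist.

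Ayala, Blanco, Cakoni, Hovsepyan and Vogelius [1] proved the conjecture using interval arithmetic. They constructed one smooth branch of symmetric solutions of (2) for $0\le\omega\sqrt q\le2.03$. Their continuation stops just before a numerically observed bifurcation. This is the best result known to me; I was not able to search the literature for later work.

### New results

**Theorem A.** *Let $q_1,q_2\in\mathbb R$ and $\chi_1,\chi_2>0$.*

1. *Every $\omega>0$ is an eigenvalue of (1), with infinitely many inequivalent symmetric eigenfunctions.*
2. *For every $\omega_0>0$ there are $c,C,n_0>0$ such that, for each integer $n\ge n_0$ and each $\omega\in(0,\omega_0]$, some symmetric eigenfunction satisfies*
$$c\,n^2\omega^{-2}\le\|E_2\|_{L^2}\le C\,n^2\omega^{-2}.$$
*For each $n$, it can be chosen real analytic in $\omega$ outside a finite set.*

Part 1 concerns each frequency separately, so it allows the material constants to depend arbitrarily on $\omega$. Theorem A follows from a more precise statement.

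**Theorem B.** *Let $N$ be an odd positive integer. Let $(a(\lambda),b(\lambda))$, $\lambda\in[0,1]$, be a continuous path in $\mathbb R^2$ with $b(\lambda)<N^2\pi^2$. For every sufficiently large integer $n$ there is a compact connected set*
$$\mathcal C_n\subset[0,1]\times C^2([0,1];\mathbb C^2)$$
*that projects onto $[0,1]$ and whose elements $(\lambda,u_1,u_2)$ are symmetric solutions of (2) with coefficients $a(\lambda),b(\lambda)$. Moreover,*
$$\sup_{\mathcal C_n}\big\|\,n^{-2}|u_2|-Y_{b(\lambda),N}\big\|_{L^\infty}\longrightarrow0\qquad(n\to\infty).$$
*The function $Y_{b,N}$, defined in (4), consists of $N$ identical positive arches.*

Thus the frequency restriction in [1] is removed, and one eigenfunction is replaced by infinitely many. I do not claim that $\mathcal C_n$ is a smooth graph over the whole interval, or that it contains the particular branch of [1].

### Method

We construct solutions of large amplitude. A thin boundary layer gives $u_2$ a large slope and emits a small, rapidly oscillating wave in $u_1$. The averaged force of this wave bends $u_2$ back to zero, producing an arch. We join several arches by a finite-dimensional topological argument.

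The use of reflection symmetry comes from [1]. The other general tools are classical: topological shooting, Liouville–Green variables, a Sonin-type monotone function, and a cutoff as in centre manifold theory.

We use Browder's theorem [3]: if $K\subset\mathbb R^d$ is a closed box and $f:[0,1]\times K\to K$ is continuous, then $\{(\lambda,p):f(\lambda,p)=p\}$ has a connected component projecting onto $[0,1]$. It has the following consequence.

**Parametric Poincaré–Miranda theorem.** *Let $F:[0,1]\times K\to\mathbb R^d$ be continuous. Suppose each $F_i$ is negative on the lower $i$-th face of $K$ and positive on the upper one. Then $F^{-1}(0)$ contains a compact connected set projecting onto $[0,1]$.*

To see this, let $f(\lambda,p)$ be the point of $K$ nearest to $p-F(\lambda,p)$. The sign conditions exclude fixed points on $\partial K$, and interior fixed points are zeros of $F$.

Throughout, $c$ and $C$ denote positive constants independent of the large parameters $T$ and $n$. Differential inequalities for Lipschitz functions hold almost everywhere.

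## 2. The limiting arch

Fix $b\in\mathbb R$. Call $H>0$ *admissible* if $-\frac13<bH^2<1$, and define $A=A(H)>0$ by
$$2A^2\sqrt H=1-bH^2.$$
Consider the solution with maximum value $H$ of

$$y''=-by-\tfrac12A^2y^{-1/2}. \tag{3}$$

Admissibility makes the right side negative for $0<y\le H$. Also
$$y'^2+by^2+2A^2\sqrt y=1.$$
After a translation, the solution is therefore a strictly concave symmetric arch $y_H$ on an interval $[0,L(H)]$. It vanishes at the endpoints, with slopes $1$ and $-1$.

Let $\Phi(H)=\int_0^{L(H)}\sqrt{y_H}\,dx$. The substitution $y=H\sigma^2$ gives

$$
L(H)=4\int_0^1\frac{\sigma\,d\sigma}{\sqrt{\Delta}},\qquad
\Phi(H)=4\sqrt H\int_0^1\frac{\sigma^2\,d\sigma}{\sqrt{\Delta}},
$$
where
$$\Delta=(1-\sigma)\big(H^{-2}+b(\sigma+\sigma^2+\sigma^3)\big).$$

Both functions are smooth in $(b,H)$, with $L'>0$ and $\Phi'>0$. Taking limits at the ends of the admissible interval shows that the range of $L$ is $(0,\pi/\sqrt b)$ if $b>0$, and $(0,\infty)$ otherwise.

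Hence, if $b<N^2\pi^2$, there is a unique $H_*$ with $L(H_*)=1/N$, and it depends smoothly on $b$. Set

$$\tau_*=\frac{2\pi}{\Phi(H_*)},\qquad Y_{b,N}(x)=\tau_*^2\,y_{H_*}\big(x\bmod \tfrac1N\big). \tag{4}$$

Write $N=2m-1$. For $\eta=(\tau,H_1,\dots,H_m)$ near $\eta_*=(\tau_*,H_*,\dots,H_*)$, put $\xi=\frac12-\sum_{k<m}L(H_k)$. Define $G=(G_0,\dots,G_m)$ by

$$
G_0=y_{H_m}'(\xi),\qquad G_k=\tau\Phi(H_k)-2\pi\quad(1\le k<m),\qquad G_m=\tau\int_0^\xi\sqrt{y_{H_m}}\,dx-\pi .
$$

**Lemma 1.** *The map $G$ is smooth in $(b,\eta)$ near $\eta_*$, $G(\eta_*)=0$, and $D_\eta G(\eta_*)$ is invertible.*

*Proof.* Let $d=\xi-L(H_m)/2$, which vanishes at $\eta_*$. The integral in $G_m$ equals $\Phi(H_m)/2+\int_{L(H_m)/2}^{\xi}\sqrt{y_{H_m}}$. This gives the first two assertions.

Let a dot denote differentiation at $\eta_*$ along a vector in the kernel. Since $y''\ne0$ at the top of the arch, $\dot G_0=0$ gives $\dot d=0$. The other equations then give
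$$\dot\tau\,\Phi(H_*)+\tau_*\Phi'(H_*)\dot H_k=0\qquad(1\le k\le m).$$
So all the $\dot H_k$ are equal, and $0=\dot d=-(m-\frac12)L'(H_*)\dot H_1$. The vector is therefore zero. ∎

## 3. Scaling and coordinates

For large $T$ put
$$u_1(x)=T^2u(Tx),\quad u_2(x)=-T^2v(Tx),\quad \alpha=\frac a{T^2},\quad\beta=\frac b{T^2},\quad\varepsilon=T^{-1/4}.$$
The differential equations become

$$u''+\alpha u=v\bar u,\qquad v''+\beta v=u^2. \tag{5}$$

They conserve $J=\operatorname{Im}(\bar uu'+\bar vv')$. Where $v\neq0$, define $\rho>0$, $\phi\in\mathbb R$ and $h,z\in\mathbb R^2$ by

$$v=\rho e^{2i\phi},\qquad u=e^{i\phi}\rho^{-1/4}(h_1+iz_1),\qquad u'=e^{i\phi}\rho^{1/4}(h_2+iz_2). \tag{6}$$

Write $h\wedge z=h_1z_2-h_2z_1$ and $\kappa=\phi'$. Direct differentiation gives

$$
\begin{aligned}
\kappa&=(J-h\wedge z)/(2\rho^2),\\
\rho''&=-\beta\rho+\rho^{-1/2}(h_1^2-z_1^2)+4\rho\kappa^2,\\
z'&=(\sqrt\rho\,\Omega+D)z-\kappa h,\\
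h'&=(\sqrt\rho\,S+D)h+\kappa z,
\end{aligned}\tag{7}
$$

where
$$
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad D=\begin{pmatrix}\gamma&0\\-\alpha\rho^{-1/2}&-\gamma\end{pmatrix},\quad\gamma=\frac{\rho'}{4\rho}.
$$
Thus $z$ oscillates, while $h$ has a growing and a decaying coordinate,
$$h^\pm=(h_1\pm h_2)/\sqrt2.$$

Since $v'=e^{2i\phi}(\rho'+2i\rho\kappa)$, the data $(J,\rho,\rho',h,z)$ determine $(u,u',v,v')$ up to a gauge rotation. By uniqueness for initial value problems, every solution of (7) lifts to a solution of (5).

**Reflection.** It suffices to solve (5) on $[0,T/2]$ with

$$v(0)=v'(0)=0,\qquad\qquad \rho'=h_2=z_1=0\ \text{ at }t=T/2. \tag{8}$$

Indeed, rotate so that $\phi(T/2)=0$. At $T/2$ the values $u,v$ are then real and $u',v'$ are imaginary. The extension $(u,v)(T-t)=\overline{(u,v)(t)}$ yields a symmetric solution of (2).

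**An amplitude estimate.** Suppose $\rho\ge100$, $|\rho'|\le2$, $|\rho''|\le C$, and
$$z'=\big(\sqrt\rho\,\Omega+\operatorname{diag}(\gamma,-\gamma)\big)z+F.$$
Put $\nu=\gamma/\sqrt\rho$ and $r=(|z|^2+2\nu z_1z_2)^{1/2}$. On differentiating $r^2$, the terms containing $z_1^2-z_2^2$ cancel, leaving
$$(r^2)'=2\nu'z_1z_2+2z\cdot F+2\nu(z_1F_2+z_2F_1).$$
Since $|\nu|\le\frac12\rho^{-3/2}$ and $|\nu'|\le C\rho^{-3/2}$, we obtain

$$r=|z|\big(1+O(\rho^{-3/2})\big),\qquad |r'|\le C\big(\rho^{-3/2}r+|F|\big). \tag{9}$$

## 4. The boundary layer

**Lemma 2.** *There is a real solution on $[0,\infty)$ of*
$$P''=wP,\qquad w''=P^2,\qquad w(0)=w'(0)=0$$
*with $P>0>P'$ and with $w'$ increasing to $1$. Both $P$ and $P'$ decay exponentially, and $P'\le-P$ for large $t$.*

*Let $(P_s,w_s)$ be the solution with the same data except that $P_s'(0)=P'(0)+s$. For small $s\ne0$, it leaves the region $P_s>0>P_s'$ in finite time. It leaves through $P_s'=0<P_s$ if $s>0$, and through $P_s=0>P_s'$ if $s<0$. The exit time tends to infinity as $s\to0$.*

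*Proof.* First take $P(0)=1$ and $P'(0)=-\sigma<0$. While $P>0>P'$, we have $P\le1$ and $0\le w\le t^2/2$, so there is no blow-up.

The functions $P$ and $P'$ cannot vanish together, and both kinds of exit are transversal. The two corresponding sets of $\sigma$ are therefore open and disjoint. For $\sigma=2$, the bound $P'\le-2+t^3/6$ forces an exit through $P=0$. For small $\sigma$, continuous dependence at $\sigma=0$ gives an exit through $P'=0$. By connectedness, some $\sigma>0$ gives no exit.

For this solution $w\to\infty$. Once $w\ge1$, the bounded function $P+P'$ satisfies $(P+P')'\ge P+P'$, so it is nonpositive. Hence $P$ decays exponentially, and so does $-P'=\int_t^\infty wP$. Also $w'$ increases to a finite positive limit. The scaling $(P,w)\mapsto k^2(P,w)(kt)$ makes this limit $1$.

Finally, the differences $d_1=(P_s-P)/s$ and $d_2=(w_s-w)/s$ satisfy
$$d_1''=w_sd_1+Pd_2,\qquad d_2''=(P_s+P)d_1.$$
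Their initial data vanish except for $d_1'(0)=1$, and the coefficients are nonnegative until the exit. Thus $d_1'\ge1$ and $d_1\ge t$ until then. Since $P,P'\to0$, the stated exits follow. The last assertion follows from continuous dependence. ∎

The linearization of (5) at $(P,w)$ in imaginary directions, with $\alpha=\beta=0$, is

$$Q''+wQ=PW,\qquad W''=2PQ. \tag{10}$$

One solution is $(P,2w)$, which comes from gauge invariance. The next lemma is the key nondegeneracy statement: a perturbation that respects the boundary conditions and is not a gauge rotation emits a nonzero oscillation.

**Lemma 3.** *Let $(Q,W)$ solve (10) with $Q(0)=W(0)=W'(0)=0$ and $Q'(0)=1$. Then $W=O(t)$ as $t\to\infty$, and*
$$A_0=\lim_{t\to\infty}\big(w^{1/2}Q^2+w^{-1/2}Q'^2\big)^{1/2}$$
*exists and is positive.*

*Proof.* For any solution of (10), apply (9) for large $t$ with
$$\rho=w,\qquad z=(w^{1/4}Q,\,w^{-1/4}Q'),\qquad F=(0,\,w^{-1/4}PW).$$
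Let $\Sigma=r+|W'|+|W-tW'|$. The derivatives of $r$, $W'$ and $W-tW'$ are bounded in absolute value by $C(t^{-3/2}+tP)\Sigma$, and this coefficient is integrable. By Gronwall's inequality, used in both directions, these three functions have finite limits, and the limits all vanish only for the zero solution. In particular, $W=O(t)$ and $A_0$ exists.

Suppose $A_0=0$. Subtract a multiple of $(P,2w)$ to arrange that $W'\to0$. The new solution, still denoted $(Q,W)$, is nonzero and satisfies $W(0)=0$ and $r\to0$. Since $W''$ decays exponentially, $tW'\to0$. So $W$ has a nonzero limit, which we normalize to $1$. Integrating (9) from infinity gives, for large $t$,
$$r(t)\le C\int_t^\infty P\le CP(t).$$

Put $f=PW$. For large $t$ we have $f>0>f'$, because $P'\le-P$, $W\to1$ and $W'\to0$. Let $(t_*,\infty)\subset(0,\infty)$ be the maximal half-line on which $f>0>f'$. On it define
$$\mathcal E=\frac{Q'^2+wQ^2}{2f}-Q.$$
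Using $Q''+wQ=f$, we find
$$\mathcal E'=\frac{w'Q^2}{2f}-\frac{f'\,(Q'^2+wQ^2)}{2f^2}\ge0 .$$
The bound $r\le CP$ shows that $\mathcal E\to0$. Hence $\mathcal E\le0$, which forces $Q\ge0$.

It follows that $W''\ge0$, so $W'\le0$ and $W\ge1$ on $[t_*,\infty)$. Then $f>0>f'$ also holds at $t_*$, and maximality gives $t_*=0$. Thus $W(0)\ge1$, a contradiction. ∎

For $(Q,W)$ as in the statement of Lemma 3, define
$$
h^0=(w^{1/4}P,\ w^{-1/4}P'),\qquad
z^0=\Big(w^{1/4}\big(Q-\tfrac{PW}{2w}\big),\ w^{-1/4}\big(Q'-\tfrac{P'W}{2w}\big)\Big).
$$
Then $h^0\to0$ and $|z^0|\to A_0$. **Fix $R\ge100$** so large that, with $t_R$ defined by $w(t_R)=R$,
$$w'\ge\tfrac12,\qquad |h^0|<\tfrac14,\qquad z^0\ne0\qquad\text{on }[t_R,\infty).$$

We record one consequence of Lemma 2. For small $s$, write $(u,v)=(P_s,w_s)$ in the coordinates (6) with $\phi=0$, and restart the clock when $w_s=R$. Then

$$
\begin{gathered}
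|h(t)|\le\tfrac12e^{-t}\quad\text{up to the exit time (for all $t\geq0$ if }s=0),\\
\operatorname{sgn}(s)\,h^+=|h^-|>0\quad\text{at the exit time if }s\ne0.
\end{gathered}\tag{11}
$$

The second statement is Lemma 2. For the first, note that before the exit $h_1\ge0\ge h_2$, that is, $|h^+|\le h^-$. Also $w_s''$ decreases, so $w_s'/w_s\le2/t$ in the original clock, and hence $0\le\gamma\le1$. Therefore
$$(h^-)'=-\sqrt\rho\,h^-+\gamma h^+\le-9h^-.$$
Together with $|h(0)|<\frac14$ and $|h|\le\sqrt2\,h^-$, this proves the bound.

## 5. Long excursions

The growing coordinate $h^+$ obstructs direct shooting, so we temporarily cut off its influence. Let $\hat h$ be the point nearest to $h$ in the closed disc centred at $0$ with radius
$$M=e^{-t}+\sqrt\varepsilon/\rho .$$
The *truncated system* is (7) with $h$ replaced by $\hat h$ in the first three lines. It is locally Lipschitz for $\rho>0$, and it agrees with (7) where $|h|\le M$. In it, $J$ is a parameter.

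Consider a sequence of solutions of the truncated system, with $T\to\infty$ and $(a,b)$ convergent. Let $H$ be admissible for the limiting $b$. We call the sequence an *excursion of height $H$* if the following hold:

- $J=O(\varepsilon)$, $\rho(0)=R$ and $|h(0)|\le\frac14$.
- On each bounded interval of $[0,\infty)$, $(\rho,\rho',z/\varepsilon)$ converges uniformly to $(\rho_*,\rho_*',z_*)$.
- The limit satisfies $\frac12\le\rho_*'\le1$ and $z_*\ne0$ everywhere. As $t\to\infty$, $\rho_*'\to1$ and $|z_*|\to A(H)$.

In this section write $A=A(H)$, $L=L(H)$ and $y=y_H$, extended by zero beyond $L$.

**Lemma 4.** *For an excursion of height $H$ and large $T$, the function $\rho$ has a first return time $t_e>0$ to the value $R$. Moreover:*

1. *$t_e/T\to L$ and $\rho'(t_e)\to-1$.*
2. *On $[0,t_e]$ we have $|\rho'|\le2$ and $c\varepsilon\le|z|\le C\varepsilon$.*
3. *$\rho(t)/T-y(t/T)\to0$ uniformly on $[0,t_e]$, and $\rho'(Tx)\to y'(x)$ locally uniformly on $(0,L)$.*
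4. *If $z=|z|(\sin\Theta,\cos\Theta)$ with $\Theta$ continuous, then uniformly on $[0,t_e]$,*
$$\Theta(t)-\Theta(0)=T^{3/2}\Big(\int_0^{t/T}\sqrt y\,dx+o(1)\Big).$$

*Proof.* We work in the region
$$\rho\ge R,\qquad|\rho'|\le2,\qquad|z|\le1,\qquad t\le(L+1)T.$$
The estimates below show that the solution leaves it only by returning to $\rho=R$. There is no blow-up in this region, since $h$ solves a linear equation with bounded forcing.

In the region, $\rho\le CT$, $M\le2$ and $|\rho''|\le C$. Apply (9) with $F=(0,-\alpha\rho^{-1/2}z_1)-\kappa\hat h$ to get

$$|r'|\le C\rho^{-3/2}(r+\varepsilon M). \tag{12}$$

Wherever $|z|\le C\varepsilon$, the equation for $\rho$ also gives

$$|\rho''|\le C\big(T^{-1}+T^{-1/2}\rho^{-1/2}+e^{-2t}+\varepsilon\rho^{-5/2}\big). \tag{13}$$

*Ascent.* Fix $t_0$ large and $\delta>0$ small. The constants in this step do not depend on them. While $\rho'\ge\frac14$ and $t\le\delta T$, we have $\rho\ge R+t/4$. Thus $\int\rho^{-3/2}\le C$, and (12) gives $r\le C\varepsilon$. For such $t\ge t_0$, (12) and (13) yield
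$$
|\rho'(t)-\rho'(t_0)|\le C\big(\sqrt{t/T}+e^{-2t_0}+\varepsilon\big),\qquad |r(t)-r(t_0)|\le C\varepsilon t_0^{-1/2}.
$$
Together with the assumed convergence on $[0,t_0]$, this shows that $\frac14<\rho'<2$ persists up to time $\delta T$. Let $T\to\infty$ and then $t_0\to\infty$. For each $x\in(0,\delta]$ we obtain

$$|z(Tx)|/\varepsilon\to A,\qquad \limsup_{T\to\infty}|\rho'(Tx)-1|\le C\sqrt x. \tag{14}$$

*Middle part.* Put $y_T(x)=\rho(Tx)/T$. Consider an interval starting at a fixed $x_0\in(0,\delta]$ on which $y_T$ is bounded below by a positive constant. There $\int\rho^{-3/2}dt\to0$, so (12) and (14) give $|z|/\varepsilon\to A$ uniformly. The equation for $z$ gives
$$\rho^{-1/2}(z_2^2-z_1^2)=(z_1z_2/\rho)'+O(\varepsilon^2T^{-2}).$$
When integrating the equation for $\rho$, we may therefore replace $z_1^2$ by $|z|^2/2$ with error $o(1)$. The terms containing $\hat h_1^2$ and $\kappa^2$ also contribute $o(1)$. Hence, uniformly on the interval,

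$$y_T'(x)-y_T'(x_0)=-\int_{x_0}^x\big(by_T+\tfrac12A^2y_T^{-1/2}\big)\,dx+o(1). \tag{15}$$

By (13), the functions $y_T$ are precompact in $C^1_{\rm loc}(0,\delta]$. By (14) and (15), any limit solves (3) and has value $0$ and slope $1$ at $0+$. The first integral of (3) identifies it as $y$.

On compact subintervals of $(0,L)$ we have $y>0$ and $|y'|<1$. So (15), Gronwall's inequality and continuation extend the $C^1$ convergence to every such subinterval.

*Descent.* At $t=(L-\delta)T$ we have $\rho\le\delta T$ for large $T$. Also $r/\varepsilon\to A$ and $\rho'\to y'(L-\delta)$, which is close to $-1$. The subsequent interval on which $\rho\ge R$ and $-2\le\rho'\le-\frac14$ has length at most $4\delta T$. On it,
$$\int\rho^{-3/2}\le C,\qquad\int\rho^{-1/2}\le C\sqrt{\delta T}.$$
By (12), $r\le C\varepsilon$ there. By (13), $\rho'$ changes by at most $C\sqrt\delta+o(1)$, with $C$ independent of $\delta$. So the interval ends with $\rho=R$. Since $\delta$ is arbitrarily small, we obtain assertions 1 and 3 and the upper bounds in 2.

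*Lower bound and phase.* We now know that $\int_0^{t_e}\rho^{-3/2}\le C$. For $t\ge t_0$, (12) gives
$$r(t)\ge c\,r(t_0)-C\varepsilon(e^{-t_0}+\sqrt\varepsilon).$$
For a large fixed $t_0$, this is at least a positive multiple of $\varepsilon$. On $[0,t_0]$ the lower bound follows from $z_*\neq0$.

Finally, $|\kappa\hat h|\le C\varepsilon\le C|z|$, so $\Theta'=\sqrt\rho+O(1)$. Assertion 4 follows from 3. ∎

We next control $h$. In the coordinates $(h^+,h^-)$, the matrix $S$ is $\operatorname{diag}(1,-1)$, and the entries $d_{ij}$ of $D$ satisfy $|d_{ij}|\le1$. Define $\zeta$ and $g$ on $[0,t_e]$ by
$$
\zeta'=-2\sqrt\rho\,\zeta+d_{21}+(d_{22}-d_{11})\zeta-d_{12}\zeta^2,\qquad\zeta(0)=0,\qquad g=h^--\zeta h^+.
$$
Since $\sqrt\rho\ge10$, this vector field points inward at $\zeta=\pm\frac12$. Thus $|\zeta|\le\frac12$.

**Lemma 5.** *Consider an excursion and times $t_1$ with $cT\le t_1\le t_e$. For large $T$:*

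1. *$|g(t_1)|\le C\varepsilon^2/\rho(t_1)$.*
2. *If, at some time $t_0\le t_1/2$,*
$$\pm h^+(t_0)\ge\tfrac12|h^-(t_0)|+\varepsilon^{3/2}, \tag{16}$$
*then $\pm h^+(t_1)\ge1$, with the same sign.*
3. *If $h^+(t_1)=O(\varepsilon/\rho(t_1))$, then $|h|<M$ on $[0,t_1]$. In this case the solution satisfies the untruncated system (7) there.*

*Proof.* Lemma 4 gives $|\kappa z|\le C\varepsilon^2/\rho$. By the choice of $\zeta$,
$$
g'=-\Lambda_-g+O(\varepsilon^2/\rho),\qquad (h^+)'=\Lambda_+h^++d_{12}g+O(\varepsilon^2/\rho),
$$
where
$$\Lambda_-=\sqrt\rho-d_{22}+\zeta d_{12}\ge8,\qquad\Lambda_+=\sqrt\rho+d_{11}+\zeta d_{12}\ge8.$$
Also $\rho(t)/\rho(t')\le e^{|t-t'|}$. Integrate the first equation forward and the second backward. For $t'\le t\le t_1$ this gives

$$|g(t)|\le e^{-8(t-t')}|g(t')|+C\varepsilon^2/\rho(t), \tag{17}$$

$$\Big|h^+(t)-e^{-\int_t^{t_1}\Lambda_+}h^+(t_1)\Big|\le\tfrac1{16}|g(t)|+C\varepsilon^2/\rho(t). \tag{18}$$

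Assertion 1 follows from (17) with $t'=0$, because $t_1\ge cT$ and $\rho\le CT$.

Under (16), we have $|g(t_0)|\le\frac52|h^+(t_0)|$. Then (18) gives
$$\pm h^+(t_1)\ge\tfrac12\varepsilon^{3/2}e^{4t_1}\ge1,$$
which is assertion 2.

Under the hypothesis of 3, (18) gives $|h^+|\le\frac1{16}|g|+C\varepsilon/\rho$ on $[0,t_1]$. Using (17) and $|g(0)|\le\frac14$, we conclude that
$$|h|\le|g|+2|h^+|\le\tfrac12e^{-8t}+C\varepsilon/\rho<M.\qquad∎$$

## 6. Passing from one excursion to the next

When $v$ passes near zero, $h$ and $z$ exchange roles.

**Lemma 6.** *There are invertible real $2\times2$ matrices $K_1,K_2$, depending only on $R$, with the following property. Let $T\to\infty$ with $(a,b)$ bounded. Start (5) from data with*
$$\rho=R,\qquad\phi=0,\qquad\rho'=-1+o(1),\qquad J,\ h_{\rm in},\ z_{\rm in}=O(\varepsilon).$$
*Then there is a unique time near $2R$ at which $|v|=R$. At that time, choosing $\phi$ near $\pi/2$,*
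$$\rho'=1+o(1),\qquad h=K_1z_{\rm in}+o(\varepsilon),\qquad z=K_2h_{\rm in}+o(\varepsilon).$$
*The time and the outgoing data depend continuously on the incoming data and the coefficients.*

*Proof.* Initially $v=R$ and $v'=-1+o(1)$. Apply continuous dependence to $(u/\varepsilon,v)$ on $[0,2R+1]$. It shows that $v\to R-t$ in $C^1$. It also shows that $u/\varepsilon$ differs by $o(1)$ in $C^1$ from the solution of
$$U''=(R-t)\overline U$$
with the same initial data. The time near $2R$ exists and is continuous by transversality.

The real and imaginary parts of $U$ solve separate scalar linear equations, whose transfer matrices are invertible. Their initial data are given by $h_{\rm in}/\varepsilon$ and $z_{\rm in}/\varepsilon$ respectively, through (6). At the final time $e^{-i\phi}=-i+o(1)$, and multiplication by $-i$ exchanges real and imaginary parts up to sign. ∎

To describe the amplitude of the next excursion, take $\rho_*=R+t$ and solve

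$$z_*'=\Big(\sqrt{\rho_*}\,\Omega+\frac1{4\rho_*}\operatorname{diag}(1,-1)\Big)z_*. \tag{19}$$

By (9), every nonzero solution has $|(\log r)'|\le C(R+t)^{-3/2}$. Hence $|z_*(t)|$ has a finite positive limit, and
$$\|z_*(0)\|_*:=\lim_{t\to\infty}|z_*(t)|$$
defines a norm on $\mathbb R^2$.

Now start the truncated system from the outgoing data of Lemma 6, and suppose that $(a,b)$ and $z(0)/\varepsilon$ converge. On bounded intervals, $h$, $z$ and $\kappa$ are $O(\varepsilon)$. Thus $\rho\to R+t$ in $C^1$, and $z/\varepsilon$ converges to a solution of (19). Consequently:

$$\text{if }\|z(0)/\varepsilon\|_*\to A(H),\text{ the solutions form an excursion of height }H. \tag{20}$$

## 7. Proof of Theorem B

We construct a chain of solution pieces depending on $2m+1$ parameters, and then choose the parameters so that all mismatches vanish.

### Step 1. Parameters

The objects $G$ and $\eta_*$ of Section 2 depend continuously on $\lambda$. For $p=(p_0,\dots,p_m)\in[-1,1]^{m+1}$ put
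$$\eta=(\tau,H_1,\dots,H_m)=\eta_*+\delta_0\,[D_\eta G(\eta_*)]^{-1}p.$$
By Lemma 1 and compactness, we can fix $\delta_0>0$ so that, for all $\lambda$ and $p$, the $H_k$ are admissible, $\tau>0$, $0<\xi<L(H_m)$, and

$$|G(\eta)-\delta_0p|_\infty\le\tfrac12\delta_0|p|_\infty. \tag{21}$$

Set
$$T=(n\tau)^{2/3}.$$

Choose $\theta^0$ so that the vector $K_1(\sin\theta^0,\cos\theta^0)$ has $h^+<0$ and $h^-=0$. The remaining parameters are
$$s\in[-\sigma_n,\sigma_n],\qquad\theta_1,\dots,\theta_{m-1}\in[\theta^0,\theta^0+\pi].$$
The positive sequence $\sigma_n\to0$ will be chosen in Step 4. Steps 2 and 3 hold for any such sequence.

### Step 2. The chain

*Initial piece.* Put $\mu=A(H_1)/A_0$, which is well defined by Lemma 3. Solve (5) with

$$u(0)=P(0),\qquad u'(0)=P'(0)+s+i\varepsilon\mu,\qquad v(0)=v'(0)=0. \tag{22}$$

Its conserved quantity is $J=\varepsilon\mu P(0)$. We use this value of $J$ in every piece.

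By continuous dependence, in $C^1$ on bounded intervals,
$$\operatorname{Re}(u,v)=(P,w)+o(1),\qquad\varepsilon^{-1}\operatorname{Im}(u,v)=\mu(Q,W)+o(1).$$
Stop at the unique time near $t_R$ at which $|v|=R$, and take $\phi$ near $0$. Restart the clock and follow the truncated system.

By (11) with $s=0$, the cutoff is inactive on any fixed bounded interval for large $n$. On such an interval $\phi/\varepsilon=\mu W/(2w)+o(1)$, so
$$(\rho,\rho',z/\varepsilon)=(w,w',\mu z^0)(t_R+\cdot)+o(1).$$
These are the conditions for an excursion of height $H_1$.

*From excursion $k$ to excursion $k+1$, for $k<m$.* Follow excursion $k$ to its return time, denoted $t_k$. Evaluate $\zeta$, $g$ and $z$ there. Let $d_k$ be the vector with $(+,-)$ coordinates $(1,\zeta)$, and put
$$B_k=\frac{A(H_{k+1})}{\|K_2d_k\|_*}.$$
Then $c\le B_k\le C$. Keep $\rho$, $\rho'$ and $J$, but replace $h$ and $z$ by

$$h_{\rm in}^+=\varepsilon B_k,\qquad h_{\rm in}^-=\zeta\varepsilon B_k+g,\qquad z_{\rm in}=|z|(\sin\theta_k,\cos\theta_k). \tag{23}$$

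Lemmas 4 and 5 give $c\varepsilon\le|z_{\rm in}|\le C\varepsilon$ and $g=O(\varepsilon^2)$. Apply Lemma 6, restart the clock, and follow the truncated system again. Its initial data satisfy

$$h(0)=|z_{\rm in}|K_1(\sin\theta_k,\cos\theta_k)+o(\varepsilon),\qquad z(0)=\varepsilon B_kK_2d_k+o(\varepsilon). \tag{24}$$

By (20), this is an excursion of height $H_{k+1}$.

*Last piece.* Stop excursion $m$ at the local time $t_m$ at which the total elapsed time is $T/2$. The initial piece and the crossings take bounded time. Lemma 4 therefore gives $t_m/T=\xi+o(1)$, so this time occurs before the return.

*Uniformity.* Lemmas 4–6 were stated for sequences. By induction on $k$, they show that the chain is defined for all parameters once $n$ is large, and that all their estimates hold uniformly. Indeed, a failure would give a sequence of parameters with $n\to\infty$. Along a subsequence, $\lambda$, $\eta$ and the bounded vectors $z(0)/\varepsilon$ converge. The lemmas apply to that subsequence and contradict the failure.

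*Continuity.* The entry and return times are transversal, so the chain depends continuously on all parameters. In each excursion, $z(0)$ lies in a fixed open half-plane. For the first excursion this holds because $z(0)/\varepsilon=\mu z^0(t_R)+o(1)$. For the others it follows from (24). We can thus choose the initial angles $\Theta(0)$ continuous in the parameters and bounded independently of $n$. Let $\Theta_k$ be the resulting angle at time $t_k$ in excursion $k$.

### Step 3. The mismatches

Evaluating each expression in the corresponding excursion, define, for $1\le k<m$,
$$U_k=h^+(t_k)-\varepsilon B_k,\qquad V_k=\frac{\Theta_k-\theta_k}{n}-2\pi.$$
For the last excursion define
$$U_m=h^+(t_m)-h^-(t_m),\qquad V_m=\frac{\Theta_m}{n}-\pi,\qquad V_0=\rho'(t_m).$$
These are $2m+1$ continuous functions. Since $T^{3/2}=n\tau$, Lemma 4 gives, uniformly,

$$(V_0,\dots,V_m)=G(\eta)+o(1). \tag{25}$$

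### Step 4. Signs on the faces

By (21) and (25), $\pm V_k>0$ on the face $p_k=\pm1$ for $0\le k\le m$ and large $n$.

Next, if (16) holds in excursion $k$ at a time $t_0\le t_k/2$, then $\pm U_k>0$. This follows from Lemma 5; for $k=m$, use $U_m=(1-\zeta)h^+-g$.

On the faces $\theta_k=\theta^0$ and $\theta_k=\theta^0+\pi$, (24) gives (16) at time $0$ in excursion $k+1$, with signs $-$ and $+$ respectively. So $U_{k+1}$ has the required signs on these faces.

It remains to choose $\sigma_n$. Fix a small $\sigma>0$ and take $s=\pm\sigma$ in (22). As $n\to\infty$, the solution converges to $(P_s,w_s)$ up to slightly beyond the finite exit time of Lemma 2, uniformly in $\lambda$ and $p$. By (11), there is $n(\sigma)$ such that, for $n\ge n(\sigma)$, the first truncated piece satisfies (16) with the sign of $s$ at some time $t_0\le n^{1/3}$.

Choose $\sigma_n\to0$ so slowly that $n\ge n(\sigma_n)$ for all large $n$. Since $n^{1/3}=o(T)$, it follows that $\pm U_1>0$ on the face $s=\pm\sigma_n$.

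The parametric Poincaré–Miranda theorem now gives a compact connected set of common zeros of all the $U_k$ and $V_k$, projecting onto $\lambda\in[0,1]$.

### Step 5. Zeros give exact solutions

Consider a common zero. For $k<m$ we have
$$h^+(t_k)=\varepsilon B_k,\qquad\Theta_k=\theta_k+2\pi n.$$
The replacement (23) therefore changes nothing. Since $\rho(t_k)=R$, Lemma 5(3) shows that the cutoff is inactive throughout excursion $k$.

In the last excursion, $U_m=0$ gives
$$|h^+(t_m)|\le2|g(t_m)|\le C\varepsilon^2/\rho(t_m).$$
So the cutoff is inactive there too.

After gauge rotations, the pieces thus join to form the solution of (5), (22) on $[0,T/2]$. The equations $V_0=U_m=V_m=0$ give $\rho'=h_2=z_1=0$ at $T/2$. This is (8), and reflection produces a symmetric solution of (2).

The data (22), the length $T$ and the accumulated gauge angle are continuous in the parameters. Hence the symmetric solution varies continuously in $C^2$ on the set of zeros. Let $\mathcal C_n$ be the image of the connected set from Step 4, with $\lambda$ retained as the first coordinate.

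Finally, (21) and (25) show that $p\to0$ uniformly on the zeros, so $\eta-\eta_*\to0$. We have
$$n^{-2}|u_2(x)|=\tau^2\,\frac{|v(Tx)|}{T}.$$
The initial piece and the crossings have bounded duration, and $v$ is bounded on them. Lemma 4 and reflection therefore give uniform convergence to $Y_{b,N}$. This proves Theorem B. ∎

## 8. Proof of Theorem A

Given $\omega_0$, choose an odd $N$ with $4\omega_0^2|q_2|<N^2\pi^2$. Apply Theorem B to the path
$$\omega=\lambda\omega_0,\qquad(a,b)=(\omega^2q_1,\,4\omega^2q_2).$$
The norm $\|Y_{b,N}\|_{L^2}$ is positive and continuous in $b$. Hence, for large $n$,

$$cn^2\le\|u_2\|_{L^2}\le Cn^2\qquad\text{on }\mathcal C_n. \tag{26}$$

Since $E_2=u_2/(\chi_1\omega^2)$, this proves the bounds in part 2. Gauge rotations preserve $\|E_2\|_{L^2}$ and $\omega_0$ is arbitrary, so part 1 follows. By (26), infinitely many of the continua $\mathcal C_n$ are pairwise disjoint.

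For the analytic choice we use the following standard fact. If the projection of a compact subanalytic set $Z\subset\mathbb R\times\mathbb R^d$ contains an interval, then $Z$ has a section over that interval which is real analytic outside a finite set. This follows from definable choice and analytic cell decomposition in $\mathbb R_{\rm an}$; see [4].

Symmetric solutions of the differential equations in (2) are determined by four real data at $x=\frac12$. The endpoint value $(u_2(1),u_2'(1))$ is real analytic in these data and in $\omega$, on the open set where the solution exists up to $x=1$. Cover the data of $\mathcal C_n$ by finitely many closed boxes in that open set, small enough that (26) holds on them with constants $c/2$ and $2C$. The zeros of the endpoint map in these boxes form a compact subanalytic set whose projection contains $[0,\omega_0]$. A section of this set gives the required choice. ∎

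## References

1. M. Ayala, D. Blanco, F. Cakoni, N. Hovsepyan, M. S. Vogelius, *On the potential lack of response in a model of second-harmonic generation. A computer-assisted proof*, arXiv preprint, September 2026.
2. F. Cakoni, N. Hovsepyan, M. Lassas, M. S. Vogelius, *On the lack of external response of a nonlinear medium in the second-harmonic generation process*. Its results are quoted here as reported in [1].
3. F. E. Browder, *On continuity of fixed points under deformations of continuous mappings*, Summa Brasil. Math. 4 (1960), 183–191.
4. L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996), 497–540.
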